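# MATRIX OPERATIONS AND THE COMPLETENESS OF INDEPENDENCIES IN DIRECTED ACYCLIC GRAPHS WITH HIDDEN VARIABLES

Claude

*Autonomous unpublished manuscript*

When some variables in a directed acyclic graph are hidden, the others may obey constraints that are not independencies, such as Bell's inequality. For continuous observed variables, we determine all graphs that impose no further constraint, in the sense that the generated densities are dense in total variation among the densities with the implied independencies. The answer is a polynomial-time criterion based on two operations on edge matrices. If the criterion is met, the closure of the model is that of a graph without hidden nodes. If not, an inequality excludes one of two explicit distributions. This solves the continuous version of the classification problem of Henson, Lal and Pusey and answers a question of Evans. For categorical variables, it follows that the sufficient condition of Henson, Lal and Pusey is also necessary for all arid graphs, and hence for all ancestral graphs.

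**1. Introduction.** Let $G$ be a directed acyclic graph with observed nodes $V=\{1,\dots,d\}$ and finitely many hidden nodes. The hidden nodes may be taken to have no parents [5]. The observed variables are generated one at a time, parents first, by

$$(1.1)\qquad X_v=f_v(X_{\mathrm{pa}(v)},U_v).$$

Here $\mathrm{pa}(v)$ is the set of observed parents of $v$, and $U_v$ collects the variables at its hidden parents together with a noise term private to $v$. Noise terms count as hidden variables with one child, but are not drawn. All hidden variables are independent and uniform on $[0,1]$, and the $f_v$ are arbitrary Borel functions. A distribution of $X$ obtained in this way is *generated over $G$*. Unless called hidden, nodes and parents are observed.

The independence statements shared by all these distributions can be found by d-separation [10], by moralization [15], or by the edge matrix calculus of Marchetti and Wermuth [16]. We write $\mathsf I(G)$ for the set of distributions of $X$ that satisfy them. Our question is when these statements exhaust the consequences of the generating process.

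They need not do so, since hidden variables can induce further equalities [23] and inequalities [1]. We take two examples, in which $u\leftrightarrow v$ denotes a hidden node with children $u$ and $v$:

$$(1.2)\qquad 1\to2\to3,\quad 2\leftrightarrow3;$$

$$(1.3)\qquad 1\to2\to4,\quad 2\leftrightarrow3\leftrightarrow4.$$

The instrumental variable graph (1.2) implies no independence. For categorical $X_2$ it implies an inequality due to Pearl [18], who conjectured that no constraint remains for continuous $X_2$. This was proved in a special case by Bonet [2] and in general by Gunsilius [11]. Graph (1.3) also implies inequalities for categorical variables. Whether it does so for continuous $X_2$ was left open by Evans [8, Section 5].

Earlier results on general graphs concern categorical variables. Henson, Lal and Pusey [12] posed the problem of classifying the graphs whose only constraints are independencies. They gave a sufficient condition and conjectured it to be necessary. Khanna et al. [13] confirmed this for all but three graphs with four observed nodes. Evans [8] proved that a graph implies no inequalities if and only if its model is that of some graph without hidden nodes, and asked whether this extends beyond discrete variables. His theorem does not tell which graphs have the property.

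In this paper we solve the classification problem for continuous variables, which we transform to take values in $[0,1]$. We call the independencies of $G$ *complete* if every Lebesgue density in $\mathsf I(G)$ is a limit, in total variation, of densities generated over $G$. At such a limit, no test of the model has power above its level, whatever the sample size.

There are two main steps. First, the low-order digits of continuous variables can pass information through certain parts of the graph while leaving no trace in the observed distribution. This reduces the problem to the so-called arid graphs. Second, an arid graph either permits all hidden nodes to be replaced by arrows, or contains one of two configurations. We show that each configuration yields a constraint, whatever information the digits carry.

Section 2 states the criterion. Sections 3 and 4 prove that it is sufficient and necessary, and Section 5 relates it to the known criteria.

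**2. Edge matrices and a criterion for completeness.**

2.1. *Edge matrices and arid graphs.* As in [16], let $\mathcal A_{ij}=1$ if $i\leftarrow j$ or $i=j$, and $\mathcal A_{ij}=0$ otherwise. Let $\mathcal L_{ih}$ indicate that the hidden node $h$ is a parent of $i$, and put

$$\mathcal S=\mathrm{In}[\mathcal I+\mathcal L\mathcal L^{\mathrm T}],$$

where $\mathrm{In}$ replaces nonzero entries by ones.

Two distinct nodes are *linked* if they have a common hidden parent. A node is *confounded* if it is linked to some node. We write $F(x)$ for the set consisting of $x$ and all nodes linked to $x$, so that column $x$ of $\mathcal S$ is the indicator of $F(x)$. Ancestors are always proper ancestors.

A set $S\ni v$ is *admissible for $v$* if it is connected by the links among its members and each other member has a direction-preserving path to $v$ within $S$. Unions of admissible sets are admissible, so there is a largest one, denoted by $\langle v\rangle$. With $\mathcal M^-$ the transitive closure of $\mathcal M$, it is found by starting from $a=V$ and repeating

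$$a\ \longmapsto\ \{j\in a:(\mathcal A_{aa}^-)_{vj}=(\mathcal S_{aa}^-)_{vj}=1\}.$$

Following Shpitser, Evans and Richardson [21], a graph is *arid* if $\langle v\rangle=\{v\}$ for all $v$. In an arid graph, no node is linked to one of its parents. An *ancestral graph*, in which no node is linked to one of its ancestors, is arid.

2.2. *Two operations.*

DEFINITION 2.1. *Absorption at $v$* replaces row $v$ of $(\mathcal A,\mathcal L)$ by the indicator of the sum of the rows in $\langle v\rangle$, and then sets $\mathcal A_{vs}=0$ for $s\in\langle v\rangle\setminus\{v\}$.

Thus the new parents of $v$ are the hidden parents of $\langle v\rangle$ and the observed parents of $\langle v\rangle$ outside this set. This is a version of the arid projection of [21] that keeps track of individual hidden nodes.

DEFINITION 2.2. A confounded node $x$ is *releasable* if all members of $F(x)$ have one hidden parent in common and $\mathrm{pa}(x)\subseteq\mathrm{pa}(z)$ for all $z\in F(x)$. Its *release* sets row $x$ of $\mathcal L$ to zero and sets $\mathcal A_{zx}=1$ for all $z\in F(x)$.

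A release turns the links at $x$ into arrows starting at $x$. It combines transformations known from [5] and [12].

LEMMA 1. *Absorption at every node, parents first, gives an arid graph. A release in an arid graph gives an arid graph with fewer confounded nodes. Neither operation creates a cycle.*

PROOF. Consider absorption at $v$ and put $S=\langle v\rangle$. The new parents of $v$ were its ancestors, so the ordering remains valid. Let $S'$ be admissible for $v$ in the new graph. A node newly linked to $v$ was in $S$ or linked to $S$, and a new parent of $v$ was a parent of a member of $S$. Hence $S\cup S'$ was admissible before, and $S'\subseteq S$. As $S$ contains no parent of $v$ in the new graph, $S'=\{v\}$. Later absorptions do not change the rows of $v$ or of its ancestors.

Now let $x$ be releasable. If some $z\in F(x)$ were an ancestor of $x$, the last arrow of a path from $z$ to $x$ would start at a parent of $z$, giving a cycle. So no member of $F(x)$ is an ancestor of $x$, and the release creates no cycle. Afterwards $x$ is unconfounded, and therefore lies in no admissible set with two or more members. The arrows and links among the other nodes are unchanged. □

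2.3. *The criterion.*

CRITERION 1. *Absorb at every node, parents first. Then release nodes, in any order, for as long as possible, and call the result $G^*$. The criterion is met if $G^*$ has no link.*

At most $2d$ operations are needed, each taking polynomial time. If no link remains, all hidden nodes are mere noise terms and we regard $G^*$ as a graph on $V$.

THEOREM 1. *For every directed acyclic graph $G$ with hidden nodes, the following assertions are equivalent:*

(i) *the independencies of $G$ are complete;*

(ii) *the limits in total variation of the densities generated over $G$ are exactly the densities that factorize according to a fixed directed acyclic graph on $V$;*

(iii) *$G$ meets Criterion 1.*

*In this case the graph in* (ii) *may be taken to be $G^*$.*

The proof applies to every order of the operations, so the verdict does not depend on the order. In particular, $G$ can approximate every density if and only if $G^*$ is a complete graph without links.

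In (1.2), absorption replaces $2\to3$ by $1\to3$, and the release of node 2 gives a complete graph. A chain $1\to2\to\dots\to d$ with a link between each consecutive pair also reduces to a complete graph. Graph (1.3) is arid and has no releasable node, so its independencies are incomplete.

**3. Distributions preserved by the operations.** A *finite process* is a process (1.1) in which the observed variables are binary strings of fixed lengths and the hidden variables have arbitrary distributions on finite sets. Let $\mathsf M(G)$ be the set of distributions, for all lengths, generated by finite processes over $G$.

Let $P$ be a distribution of strings $(Y_v)_{v\in V}$. A *padding* of $P$ is the distribution of the longer strings $(Y_v,M_v)_{v\in V}$, where all digits of the $M_v$ are fair, mutually independent and independent of $Y$. Appending infinitely many such digits, and reading the strings as binary expansions, gives the *step density* $f_P$ on $[0,1]^d$.

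The distribution $P$, its paddings and $f_P$ satisfy the same independencies. If some padding of $P$ is in $\mathsf M(G)$, then $f_P$ is generated over $G$, because each node can draw its remaining digits from its noise.

LEMMA 2. *Let $G_1$ arise from $G$ by absorptions and releases. Then:*

(i) $\mathsf M(G)\subseteq\mathsf M(G_1)$*;*

(ii) *every member of $\mathsf M(G_1)$ has a padding in $\mathsf M(G)$;*

(iii) $\mathsf I(G)=\mathsf I(G_1)$.

*If only releases are used, then $\mathsf M(G)=\mathsf M(G_1)$.*

The proof uses masked sums, a device of Chaum [3]. Evans [7] used related sums to make two variables equal while the others stay independent.

PROOF. For (i), (ii) and the last assertion it suffices to treat one operation.

*Release of $x$.* Let $h$ be a common hidden parent of $F(x)$. Every hidden parent of $x$ has all its children in $F(x)$. In a process over $G$, we may therefore move all hidden arguments of $f_x$ into the variable $W$ at $h$, so that $X_x=f_x(X_{\mathrm{pa}(x)},W)$. Since no member of $F(x)$ is an ancestor of $x$, the other hidden variables determine $X_{\mathrm{pa}(x)}$.

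Over $G_1$, draw $X_x$ from its conditional distribution given $X_{\mathrm{pa}(x)}$. Place at $h$ a random table with one entry for each value $(s,t)$ of $(X_x,X_{\mathrm{pa}(x)})$, drawn from the distribution of $W$ given $f_x(t,W)=s$. The other members of $F(x)$ read the appropriate entry and use it in place of $W$. The observed distribution is unchanged.

Conversely, a process over $G_1$ is reproduced over $G$ by storing the noise of $x$ at $h$. Each member of $F(x)$ can then compute $X_x$.

*Absorption at $v$.* Let $S=\langle v\rangle\ne\{v\}$. Every member of $S$ has a hidden parent, in which its noise can be stored. Over $G_1$, node $v$ can then recompute all of $X_S$. This proves (i).

For (ii), take a finite process over $G_1$ with outputs $Y$. Only node $v$ may lack some of its arguments in $G$, and each missing argument is available at some $s\in S\setminus\{v\}$. Let $\Gamma=\{0,1\}^k$, with addition modulo 2, have a separate block of coordinates for each such $s$. Let $g_s\in\Gamma$ hold the values at the observed and hidden parents of $s$ in its block, and zeros elsewhere.

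Choose a spanning tree of the links in $S$. For each of its edges, store a new uniform element of $\Gamma$ at a common hidden parent of the endpoints. Let $K_s$ be the sum of these elements over the edges at $s$. Then $\sum_{s\in S}K_s=0$. The edge variables can be recovered from $(K_s)_{s\ne v}$ by working inward from the leaves, so the $K_s$, $s\ne v$, are independent and uniform.

For each $s\in S\setminus\{v\}$, choose a child $c(s)\in S$. Repeated application of $c$ leads to $v$. Let node $s$ append to $Y_s$ the string

$$M_s=g_s+K_s+\sum_{t:\,c(t)=s}M_t .$$

Node $v$ can compute

$$K_v+\sum_{t:\,c(t)=v}M_t=\sum_{s\ne v}g_s,$$

which contains all its missing arguments. So $Y$ is generated as before. For fixed values of the original hidden variables, the map $(K_s)_{s\neq v}\mapsto(M_s)_{s\neq v}$ is a triangular bijection. Hence the $M_s$ are independent, uniform and independent of $Y$. This proves (ii).

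Finally, an independence statement holds throughout $\mathsf M(G)$ if and only if the corresponding separation holds in $G$ [17]. Thus (iii) follows from (i) and (ii). □

PROPOSITION 1. *If $G$ meets Criterion 1, its independencies are complete.*

PROOF. A density in $\mathsf I(G)=\mathsf I(G^*)$ factorizes according to $G^*$ [15]. By Lemma A.1, it is a limit of step densities $f_P$ with $P\in\mathsf M(G^*)$. By Lemma 2(ii), these are generated over $G$. □

**4. Constraints implied when the criterion fails.**

4.1. *Two configurations.* An *initial subgraph* is obtained by repeatedly deleting childless nodes. It inherits aridity, and a process over the whole graph restricts to a process over it.

DEFINITION 4.1. Let $F$ be a set of pairwise linked nodes, and let $x\in F$ have no confounded parent. A *Bell configuration* consists of $F$, $x$, a node $z\in F\setminus\{x\}$ and distinct nodes $p,w\notin F$ such that:

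(B1) $F(x)\subseteq F\cup\{p\}$;

(B2) either $p$ is a parent of $x$ but not of $z$, or $p$ is childless and linked to $x$ but not to $z$;

(B3) either $w$ is a parent of $z$ but not of $x$, or $w$ is linked to $z$.

A *hollow clique* consists of $F$, $x$ and a childless node $y\notin F$ such that $F(x)=F\cup\{y\}$, and the members of this set are pairwise linked but have no hidden parent common to all.

LEMMA 3. *If an arid graph has a link but no releasable node, then one of its initial subgraphs contains a Bell configuration or a hollow clique.*

PROOF. Take an arid graph with a link, no initial subgraph of which contains either configuration. We find a releasable node. Call $x$ an *anchor* if it is confounded, has no confounded ancestor, and $F(x)$ has a common hidden parent.

We first show, by induction on $d$, that an anchor exists. Delete a childless node $y$ to obtain $G'$. If $G'$ has a link, let $x$ be an anchor of $G'$. Otherwise let $x$ be any node linked to $y$. In both cases, an ancestor of $x$ can be linked only to $y$. If some ancestor is so linked, the earliest such ancestor is an anchor of the whole graph.

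We may thus assume that $x$ has no confounded ancestor and is not an anchor of the whole graph. Then $x$ is linked to $y$, and $F=F(x)\setminus\{y\}$ has a common hidden parent while $F\cup\{y\}$ has none. Since there is no hollow clique, some $z\in F$ is not linked to $y$.

Suppose that $z$ has a parent $w\notin\mathrm{pa}(x)$, or is linked to a node $w\notin F$. In the first case also $w\notin F$, by aridity. In both cases $w\ne y$. This gives a Bell configuration with $p=y$, contrary to assumption. Hence $\mathrm{pa}(z)\subseteq\mathrm{pa}(x)$ and $F(z)\subseteq F$, so $z$ is an anchor.

Now take an anchor $x$ with as few parents as possible, and put $F=F(x)$. If $x$ is not releasable, there are $z\in F$ and $p\in\mathrm{pa}(x)\setminus\mathrm{pa}(z)$. The inclusions $\mathrm{pa}(z)\subseteq\mathrm{pa}(x)$ and $F(z)\subseteq F$ cannot both hold, for then $z$ would be an anchor with fewer parents. So some $w\notin F$ satisfies (B3). As $p$ is unconfounded and is not a parent of $z$, we have $p\notin F$ and $p\ne w$. This is again a Bell configuration. Therefore $x$ is releasable. □

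We attach a distribution $P$ to each configuration. All variables not mentioned are empty strings.

For a Bell configuration, let $\phi,\theta,a$ be independent fair digits, and put

$$(4.1)\qquad b=a+\phi\theta \pmod 2,\qquad Y_p=\phi,\quad Y_x=(\phi,a),\quad Y_z=(\theta,b),\quad Y_w=\theta .$$

This is the distribution of Popescu and Rohrlich [19], with the settings repeated in the outcomes as in Fritz [9]. For a hollow clique, let $\xi$ be a fair digit, and put

$$(4.2)\qquad Y_t=\xi\qquad\text{for all }t\in F\cup\{y\}.$$

This is the perfect correlation familiar from the triangle of three links [9].

Both distributions satisfy all independencies implied by the whole graph. For (4.2), linked nodes cannot be separated, so one of any two separated sets carries only constants. For (4.1), delete all arrows except those forming the path $p,x,z,w$. This destroys no separation. On this path $x$ and $z$ are collision nodes, so every separation among the four nodes follows from $p\perp\!\!\!\perp\{z,w\}$ or $w\perp\!\!\!\perp\{p,x\}$. Both statements hold under (4.1).

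4.2. *Near independence in arid graphs.* We must show that no padding helps to generate these distributions. Call $P$ *approachable* over a graph if there is a sequence of finite processes over it whose distance in total variation from suitable paddings of $P$ tends to zero. The paddings may grow arbitrarily long.

Along such a sequence we write $X_v=(Y_v,M_v)$. We call variables *nearly independent* if the distance between their joint distribution and the product of their marginals tends to zero.

Let $N$ be the set of unconfounded nodes. For a set $R$ of nodes, let $U_R$ consist of the hidden variables with at least one child in $R$, and $U^R$ of those with all their children in $R$.

LEMMA 4. *Let $P$ be approachable over an arid graph, and let $F$ be a set of at least two pairwise linked nodes. Suppose that for each $u\notin F$ there is a set $F_u\subseteq F$, each member of which is a child of $u$ or linked to $u$, such that under $P$*

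$$(4.3)\qquad Y_u\perp\!\!\!\perp (Y_t:t\notin F_u\cup\{u\}).$$

(a) *If $v\in F$, then the hidden variables in $U_v\cup U^F$ and the variables $X_j$, $j\in\mathrm{pa}(v)\cup N$, are nearly mutually independent.*

(b) *If $v\notin F$, and $F_v$ is nonempty and consists of nodes linked to $v$, then $Y_v$ is nearly independent of $(U^F,X_N)$.*

The proof alternates between connected components and sets of ancestors, as in the recursion of Tian and Pearl [22]. In addition, it carries the variables $U^F$ along.

PROOF. We construct pairs of disjoint sets $(R,J)$ such that $v\in R$, all parents of $R$ lie in $R\cup J$, $J\cap F=\varnothing$, and

$$(4.4)\qquad\text{the variables in }U_R\cup U^F\text{ and the }X_j,\ j\in J,\text{ are nearly mutually independent.}$$

We start with $(V,\varnothing)$. For a given pair, let $\tilde P$ be the distribution obtained by making the variables in (4.4) exactly independent, with the same marginals, and computing $X_R$ from (1.1). It differs by $o(1)$ from the true distribution of these variables.

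Order $R$ with parents first. For $u\in R$, let $Z_u$ consist of $X_J$ and the $X_t$ with $t\in R$ preceding $u$. Let $D$ be the connected component of $v$ for the links within $R$. Then $U_D$ and $U_{R\setminus D}$ are disjoint. We stop if $D\cap F=\varnothing$.

Otherwise $F\cap R\subseteq D$, since the members of $F$ are pairwise linked. Consequently $W=U_D\cup U^F$ is disjoint from $U_{R\setminus D}$. Let $u\in R\setminus D$. Given $X_J$, the event that $(Z_u,X_u)$ takes a specified value is the intersection of the events

$$\{f_t(x_{\mathrm{pa}(t)},U_t)=x_t\},$$

over $t\in R$ up to and including $u$. Those with $t\in D$ concern only $W$ and do not involve $x_u$. The others concern only $U_{R\setminus D}$. Therefore

$$(4.5)\qquad X_u\perp\!\!\!\perp W\mid Z_u\qquad\text{under }\tilde P .$$

No member of $F_u$ lies in $J$. A member of $F_u$ in $R$ lies in $D$, so it is not linked to $u$. It is then a child of $u$ and comes later. Thus $Z_u$ involves no member of $F_u$, and by (4.3), $X_u$ is nearly independent of $Z_u$.

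By (4.5), the distance from independence under $\tilde P$ is the same for $X_u$ and $(W,Z_u)$ as for $X_u$ and $Z_u$. Applying this to the nodes of $R\setminus D$ in turn shows that the variables in $W$ and the $X_j$, $j\in J\cup(R\setminus D)$, are nearly mutually independent.

We may therefore pass to the pair $(R',J\cup(R\setminus D))$, where $R'$ consists of $v$ and the nodes with a direction-preserving path to $v$ within $D$. If $R'=R$, then $R$ is admissible for $v$, so $R=\{v\}$ and we stop. In both (a) and (b), node $v$ is linked to a member of $F$. Hence the first round is carried out, and it moves $N$ into $J$.

In case (a), always $v\in D\cap F$, so the construction ends with $R=\{v\}$. Then $\mathrm{pa}(v)\cup N\subseteq J$, and (4.4) gives the claim.

In case (b), it ends with $D\cap F=\varnothing$, and $v$ is the last node of $R$. Now $U^F$ is disjoint from $U_D$. The argument for (4.5), with the roles of $D$ and $R\setminus D$ exchanged, gives $X_v\perp\!\!\!\perp U^F\mid Z_v$ under $\tilde P$. No member of $F_v$ lies in $J$, and none lies in $R$, since it would then lie in $D$. By (4.3), $Y_v$ is nearly independent of $Z_v$, and hence of $(U^F,Z_v)$. Finally, $Z_v$ includes $X_N$. □

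4.3. *The two excluded distributions.*

PROPOSITION 2. *In an arid graph, the distribution attached to a Bell configuration or to a hollow clique is not approachable.*

PROOF. Suppose that it is approachable.

*Bell configuration.* Condition (4.3) holds with $F_p=\{x\}$, $F_w=\{z\}$ and all other $F_u$ empty. Apply Lemma 4(a) with $v=z$. If $p$ is linked to $x$, apply it in the graph with the childless node $p$ deleted. By (B1), $U_x\subseteq U^F$ in the graph used, and also $\mathrm{pa}(x)\subseteq N$. Thus the distinct arguments of $f_x$ and $f_z$ are nearly mutually independent.

Let $\Lambda$ consist of the arguments that $f_x$ and $f_z$ share. If $p$ is a parent of $x$ but not of $z$, we have just shown that $Y_p$ is nearly independent of $\Lambda$. If $p$ is linked to $x$, the same follows from Lemma 4(b) in the whole graph. Indeed, a common hidden parent of $x$ and $z$ has all its children in $F$, by (B1) and (B2), so $\Lambda$ is part of $(U^F,X_N)$. The same two arguments show that $Y_w$ is nearly independent of $\Lambda$.

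Write $Y_x=(\phi,a)$ and $Y_z=(\theta,b)$ for the outputs of the process. With probability tending to one, $\phi=Y_p$ and $\theta=Y_w$. Make the arguments of $f_x$ and $f_z$ exactly independent, which changes probabilities by $o(1)$. Then $(\phi,a)$ and $(\theta,b)$ are conditionally independent given $\Lambda$, and

$$\delta(\Lambda)=\left|\Pr(\phi=0\mid\Lambda)-\tfrac12\right|+\left|\Pr(\theta=0\mid\Lambda)-\tfrac12\right|$$

has expectation $o(1)$.

We finish with the argument of [4]. Given $\Lambda$, draw $a_i$ from the distribution of $a$ given $\phi=i$, and $b_j$ from that of $b$ given $\theta=j$, all independently. The four equations $a_i+b_j=ij \pmod 2$ cannot all hold, since their sum is $0=1$. Hence

$$\Pr(a+b=\phi\theta\mid\Lambda)\le\tfrac34+\delta(\Lambda).$$

But by (4.1), the unconditional probability tends to one.

*Hollow clique.* Condition (4.3) holds with $F_y=F$ and all other $F_u$ empty. Write $Y_x=g(X_{\mathrm{pa}(x)},U_x)$. Let $h$ be a common hidden parent of $x$ and $y$. Some $z\in F$ is not a child of $h$. By Lemma 4(a), applied with $v=z$ after deleting $y$, the distinct arguments of $f_x$ and $f_z$ are nearly mutually independent.

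Make them exactly independent, and replace the variable at $h$ by an independent copy. This leaves $Y_z$ unchanged, and $Y_x=Y_z$ holds with probability $1-o(1)$ both before and after. So, under the product distribution of its arguments, $g$ changes with probability $o(1)$.

Replace in turn the variables at all common hidden parents of $x$ and $y$, and fix suitable values of the copies by averaging. The remaining hidden arguments of $g$ have all their children in $F$. It follows that, with probability $1-o(1)$, $Y_x$ equals a function of $(U^F,X_N)$, both taken in the whole graph. By Lemma 4(b), $Y_y$ is nearly independent of these variables. Hence $\Pr(Y_x=Y_y)\to\frac12$, contrary to (4.2). □

PROOF OF THEOREM 1. Assume (iii). Then (i) holds by Proposition 1. Conditional independence is preserved under limits in total variation [14], so all limits of generated densities lie in $\mathsf I(G)=\mathsf I(G^*)$. This gives (ii), with the graph $G^*$.

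Assume (ii), with a graph $D$. For every $P\in\mathsf M(G)$, the density $f_P$ satisfies the independencies of $D$, and so does $P$. By [17], every separation in $D$ holds in $G$. Thus every density in $\mathsf I(G)$ factorizes according to $D$, and (i) follows.

Finally, suppose that (iii) fails. By Lemmas 1 and 3, an initial subgraph of $G^*$ contains one of the two configurations. Its distribution $P$ lies in $\mathsf I(G^*)=\mathsf I(G)$, and so does $f_P$. If $f_P$ were a limit of distributions generated over $G$, then $P$ would be approachable over $G$ by Lemma A.2. By Lemma 2(i), it would be approachable over $G^*$, and hence over the initial subgraph. This contradicts Proposition 2, so (i) fails. □

**5. Relation to known criteria.** The constraint found in Section 4 is an inequality in the following precise sense. In particular, it is not one of the further equalities of Verma and Pearl [23].

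COROLLARY 1. *If $G$ fails Criterion 1, there is a distribution $Q$ of finite strings such that:*

(i) *its cell probabilities satisfy every polynomial equation that holds throughout $\mathsf M(G)$ for strings of those lengths;*

(ii) *$f_Q$ is at positive distance from the set of all distributions generated over $G$.*

PROOF. Take $P$ from the last part of the proof of Theorem 1. It satisfies all polynomial equations valid on $\mathsf M(G^*)$, for the following reasons.

For (4.1), let $P_0$ be the version in which $b$ is an independent fair digit. Then $tP+(1-t)P_0\in\mathsf M(G^*)$ for $0\le t\le\frac12$. For $t=\frac12$, store at a common hidden parent of $x$ and $z$ a uniformly chosen $(a_0,a_1,b_0,b_1)$ satisfying exactly three of the equations $a_i+b_j=ij$. For smaller $t$, mix this with independent digits. A polynomial vanishing for these $t$ vanishes at $t=1$.

For (4.2), we use the theorem of Evans [6] that a discrete marginal model has the dimension of the corresponding nested Markov model. For pairwise linked nodes this is the dimension of the whole simplex, so they obey no nontrivial equation.

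For given string lengths, the numbers of values of the hidden variables can be bounded [20]. The padding in Lemma 2(ii) can therefore be given fixed lengths. It is then a linear map from these members of $\mathsf M(G^*)$ into $\mathsf M(G)$. Let $Q$ be the image of $P$ under this map. Then (i) holds, and (ii) holds since $f_Q=f_P$. □

Theorem 1 and Corollary 1 give the continuous counterpart of the theorem of Evans [8]. They also answer his question on graph (1.3): an inequality persists for continuous $X_2$. The Bell configuration there is $(p,x,z,w)=(4,3,2,1)$.

For categorical variables, the condition of Henson, Lal and Pusey [12] is that certain moves transform $G$ into a graph without hidden nodes that implies no additional independence. The moves include deleting an arrow, deleting an isolated hidden node, and adding $x\to z$ when $x$ has a hidden parent and all its observed and hidden parents are parents of $z$.

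COROLLARY 2. *For an arid graph $G$, and in particular for an ancestral graph, the following assertions are equivalent:*

(i) *every distribution of categorical variables in $\mathsf I(G)$ is generated over $G$;*

(ii) *$G$ meets Criterion 1;*

(iii) *$G$ satisfies the condition of Henson, Lal and Pusey.*

*If they fail, then* (i) *fails already for variables with at most four levels.*

PROOF. If (ii) fails, the distribution (4.1) or (4.2) lies in $\mathsf I(G)$. It is not generated over $G$, since otherwise its step density would be. So (i) implies (ii).

In an arid graph, absorption changes nothing. A release of $x$ is a sequence of the above moves: delete the arrows into $x$ from all hidden parents except one common parent of $F(x)$, add the arrows from $x$ to the other members of $F(x)$, and delete the last hidden arrow into $x$. When no link remains, the hidden nodes can be deleted. By Lemma 2(iii), the independencies are unchanged, so (ii) implies (iii). That (iii) implies (i) is the theorem of [12]. □

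Two limits of these results should be noted. For categorical variables and graphs that are not arid, Criterion 1 remains necessary but is not sufficient, as (1.2) shows. For continuous variables, when the criterion is met, we have shown exact generation of the step densities in $\mathsf I(G)$ and approximation of all other densities in $\mathsf I(G)$. We do not claim that each of the latter is generated exactly.

## APPENDIX: PASSING BETWEEN DENSITIES AND FINITE STRINGS

**A.1. Approximation by step densities.**

LEMMA A.1. *A density that factorizes according to a directed acyclic graph $D$ on $V$ is a limit in total variation of step densities $f_P$ with $P\in\mathsf M(D)$.*

PROOF. Replace each conditional density in the factorization by its averages over the dyadic boxes of side $2^{-k}$. The averages are again conditional densities. Their product is $f_P$ for some $P\in\mathsf M(D)$. By the martingale convergence theorem, each factor converges almost everywhere as $k\to\infty$, and so does the product. Scheffé's lemma gives convergence in total variation. □

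**A.2. Approximation by finite processes.**

LEMMA A.2. *If $f_P$ is a limit in total variation of distributions generated over $G$, then $P$ is approachable over $G$.*

PROOF. Take a process whose distribution is within $\varepsilon$ of $f_P$, and treat the nodes with children first. At node $v$, choose $k_v$ at least as large as the length of $Y_v$ and as the number of digits of $X_v$ used by any child already treated.

The first $k_v$ digits of $X_v$ form a finite-valued Borel function of $(X_{\mathrm{pa}(v)},U_v)$. Dyadic boxes generate the Borel sets. Hence this function agrees, with probability at least $1-\varepsilon$, with a function of finitely many leading digits of these arguments.

The new functions define a finite process over $G$. With probability at least $1-d\varepsilon$, its output at every node $v$ equals the first $k_v$ digits of $X_v$. Its distribution is therefore within $(d+1)\varepsilon$ of a padding of $P$. □
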